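\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vn}{\mathbf{n}}

\begin{document}

\title[Non-existence of entropy-bounded solutions]{A short proof of the non-existence of entropy-bounded classical solutions for a viscous gas surrounded by vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yuan showed that the vacuum free boundary problem for the non-isentropic compressible Navier--Stokes equations, with spherical symmetry, positive bulk viscosity and no heat conduction, has no entropy-bounded classical solution if the gas initially moves outward near the boundary. We give a short, self-contained proof in Eulerian coordinates. Multiplying the velocity by a suitable power of the radius removes the singular zeroth-order term from the momentum equation, and one comparison with a travelling exponential then gives a contradiction.

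The proof requires neither strict outward motion nor any restriction on the width of the layer in which the initial velocity has a sign. The same barrier also treats the one-dimensional problem and the heat-conducting problem.
\end{abstract}

\keywords{compressible Navier--Stokes equations, vacuum free boundary, non-existence, barrier function}
\subjclass[2020]{35Q30, 35B50, 76N10}
\maketitle

\section{Introduction and main results}

\subsection{Equations}
A viscous polytropic gas fills a moving domain $\Omega(t)\subset\mathbb R^n$ and is surrounded by vacuum. Its density $\rho$, velocity $\vu$ and temperature $\theta$ are functions of $(y,t)$ satisfying
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho\vu)=0,\\
&\rho(\vu_t+\vu\cdot\nabla\vu)+\nabla p=\dv\mathbb S,\\
&c_v\rho(\theta_t+\vu\cdot\nabla\theta)+p\dv\vu=\mathbb S:\nabla\vu+\kappa\Delta\theta,
\end{aligned}
\right.
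\end{equation}
where $\mathbb S=\mu(\nabla\vu+\nabla\vu^{\intercal})+\lambda\dv\vu\,\mathbb I_n$. The pressure $p$ and the entropy $s$ are determined by
\begin{equation}\label{state}
p=R\rho\theta=\bar A e^{s/c_v}\rho^\gamma,\qquad c_v=\frac{R}{\gamma-1},
\end{equation}
with constants $R,\bar A>0$ and $\gamma>1$. Throughout,
\begin{equation}\label{coeff}
\begin{gathered}
(\mu,\lambda,\kappa)=(\bar\mu,\bar\lambda,\bar\kappa)\,\theta^\alpha,\qquad 0\le\alpha\le\frac1{\gamma-1},\\
\bar\mu>0,\qquad 2\bar\mu+n\bar\lambda\ge0,\qquad\bar\kappa\ge0,
\end{gathered}
\end{equation}
and we write $\nu=2\mu+\lambda$. When $\bar\kappa=0$, the first and third equations of \eqref{NS} combine into
\begin{equation}\label{entropy}
\rho\theta(s_t+\vu\cdot\nabla s)=\mathbb S:\nabla\vu .
\end{equation}
The interface $\Gamma(t)=\partial\Omega(t)$ has outer normal $\vn$ and normal velocity $\mathcal V$, and
\begin{equation}\label{bc}
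\mathcal V=\vu\cdot\vn,\qquad\rho=\theta=0,\qquad(\mathbb S-p\mathbb I_n)\vn=0\qquad\text{on }\Gamma(t).
\end{equation}
The last of these conditions will not be used.

Either $n=3$, the flow is spherically symmetric and $\Omega(0)$ is the unit ball, or $n=1$ and $\Omega(0)=(0,1)$. The initial data are $(\rho_0,\vu_0,\theta_0)$. With $d$ the distance to $\Gamma(0)$, we consider the following conditions near $\Gamma(0)$, where $\delta,C_1,C_2>0$:
\begin{gather}
C_1^{-1}d^{\delta}\le\rho_0\le C_1d^{\delta},\label{H0}\\
C_2^{-1}d^{\delta-1}\le|\nabla_\vn\rho_0|\le C_2d^{\delta-1}.\label{H1}
\end{gather}

\subsection{Literature review}
Xin \cite{Xin} and Xin and Yan \cite{XY} found that vacuum can force smooth solutions of \eqref{NS} to break down in finite time. Li, Wang and Xin \cite{LWX} proved that, for classes of data with compactly supported density, the Cauchy problem has no solution in inhomogeneous Sobolev spaces on any time interval. Their idea is that the solution would satisfy both a Dirichlet and a Neumann condition at the edge of the vacuum, in conflict with Hopf's lemma. Li and Xin \cite{LX} later used a Hopf lemma to prove instantaneous unboundedness of the entropy for far-field vacuum.

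For the free boundary problem, Liu and Yuan constructed solutions whose entropy can be bounded, with heat conduction in \cite{LY1} and with zero bulk viscosity in \cite{LY2}. The work closest to ours is their paper \cite{LY}, which carries the idea of \cite{LWX} over to \eqref{NS}--\eqref{bc}. There the system is rewritten in Lagrangian coordinates. Maximum principles and a Hopf lemma are developed for degenerate operators whose zeroth-order coefficient, relative to the leading one, may be as large as $1/d$. The velocity is first shown to be positive in a boundary layer, and the Hopf lemma is then applied in a region bounded by a parabola.

We keep two observations from \cite{LY}: the entropy equation forces $u=u_r=0$ on the interface, where $u$ is the radial velocity, and the pressure decreases outward near the interface. The rest is replaced by one comparison on a rectangle. For the unknown $w=r^{2\bar\lambda/(2\bar\mu+\bar\lambda)}u$, the zeroth-order coefficient is bounded and has the favourable sign. A moving exponential barrier then leads directly from the sign of the data to a linear lower bound at the interface. There is no separate positivity step and no strong maximum principle, and particle paths are needed only to read off the density.

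Exponential barriers are classical; see \cite{Fr} and the survey \cite{AN}. We claim no novelty for the two lemmas of Section \ref{sec-barrier}, and we prove them in full. No result from the literature is used in the proofs.

\subsection{Main results}
We write $C^j_1$ for the functions with $j$ continuous derivatives in space and one in time. A \emph{classical solution on $[0,T]$} is a solution of \eqref{NS} and \eqref{bc}, continuous up to $\Gamma(t)$, such that
\begin{equation}\label{class}
\begin{gathered}
\rho,\theta>0,\quad\rho,\theta\in C^1_1,\quad\vu\in C^2_1\qquad\text{for }y\in\Omega(t),\ 0\le t\le T,\\
\vu\in L^\infty(0,T;W^{2,\infty}(\Omega(t))).
\end{gathered}
\end{equation}
If $\bar\kappa>0$ we also ask that $\theta\in C^2_1$. This is the class used in \cite{LY}, without the requirement that $\vu_t$ be bounded.

\begin{theorem}\label{thm-main}
Let $n=3$, $\bar\kappa=0$ and $2\bar\mu+3\bar\lambda>0$. Assume \eqref{H0}, \eqref{H1} and, for some $r_0\in(0,1)$,
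\begin{equation}\label{H2}
y\cdot\vu_0(y)\ge0\qquad\text{for }r_0<|y|<1.
\end{equation}
Then for no $T>0$ is there a spherically symmetric classical solution on $[0,T]$ with
\begin{equation}\label{S}
s\in L^\infty(0,T;W^{1,\infty}(\Omega(t))),\qquad s_t\in L^2(0,T;L^\infty(\Omega(t))).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} contains the main theorem of \cite{LY} (Theorem 1.1 there). That theorem assumes in addition that $y\cdot\vu_0>0$ for $|y|=r_0$, and that $1-r_0$ is small in terms of $C_1$ and $C_2$. Here even $\vu_0\equiv0$ is allowed.

The change of unknown also takes care of the case $\alpha>0$, $\bar\lambda<0$. In that case the zeroth-order term $2\lambda_ru/r$ in the equation for $u$ has an unfavourable sign for the maximum principle, and its coefficient is unbounded relative to $\nu$.
\end{remark}

The two companion results of \cite{LY} can be handled with the same tools.

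\begin{theorem}\label{thm-heat}
Let $n=3$ and $\bar\kappa>0$. Assume \eqref{H0} and that the initial entropy is bounded. Then every spherically symmetric classical solution on $[0,T]$ satisfies
\begin{equation}\label{slope}
\liminf_{y\to\Gamma(t)}\frac{\theta(y,t)}{\operatorname{dist}(y,\Gamma(t))}>0\qquad\text{for }0<t\le T.
\end{equation}
Its entropy is bounded in space-time if and only if $\delta=1/(\gamma-1)$.
\end{theorem}

Inequality \eqref{slope} says that $\nabla_\vn\theta<0$ whenever this derivative exists. The two hypotheses on the data belong to the standing assumptions in \cite[Section 1.1]{LY}. We state them explicitly because the proof uses them, and we assert \eqref{slope} only for $t>0$.

\begin{theorem}\label{thm-1d}
Let $n=1$, $\bar\kappa=0$ and $2\bar\mu+\bar\lambda>0$. Assume \eqref{H0} and
\begin{equation}\label{H3}
\delta\bigl(\gamma-2+\alpha(\gamma-1)\bigr)>2.
\end{equation}
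Suppose that for some $a\in(0,1)$
\begin{equation}\label{H4}
u_0(a)>0,\qquad u_0\ge0\ \text{ on }(a,1),\qquad u_0(1)=0,
\end{equation}
or that \eqref{H4} holds for the reflected velocity $-u_0(1-y)$. Then for no $T>0$ is there a classical solution on $[0,T]$ with bounded entropy.
\end{theorem}

This contains the one-dimensional theorem of \cite{LY}, whose hypothesis $u_0/d^{1/2}\in L^2$ implies $u_0(0)=u_0(1)=0$. No bound on a derivative of $s$ is needed.

Section \ref{sec-barrier} contains the barrier and the formula for the density. Theorem \ref{thm-main} is proved in Section \ref{sec-main}. Sections \ref{sec-1d} and \ref{sec-heat}, which it does not depend on, prove Theorems \ref{thm-1d} and \ref{thm-heat}. Constants $C$ may depend on the solution and on $T$, and $f\sim g$ means $C^{-1}g\le f\le Cg$.

\section{The minimum principle, a barrier and particle paths}\label{sec-barrier}

\subsection{The barrier}
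Let $0<a<1$, $\tau>0$ and $Q=(a,1)\times(0,\tau]$. Consider
\[
L=A\partial_t-\partial_x^2-B\partial_x+E,\qquad A\ge0,\quad E\ge0,
\]
acting on $C^2_1(Q)\cap C(\overline Q)$. The coefficients are arbitrary functions on $Q$.

\begin{lemma}\label{lem-min}
If $Lf>0$ in $Q$ and $f\ge0$ on $\overline Q\setminus Q$, then $f\ge0$ in $Q$.
\end{lemma}

\begin{proof}
At a negative minimum in $Q$ we would have $f_t\le0$, $f_x=0$ and $f_{xx}\ge0$, hence $Lf\le0$.
\end{proof}

\begin{lemma}\label{lem-barrier}
Suppose that $A,B,E\le M$ for a constant $M>0$, and that $Lw\ge0$ in $Q$. If $w(\cdot,0)\ge0$, $w(1,\cdot)\ge0$ and $w(a,t)\ge c_0t$ on $[0,\tau]$ for some $c_0>0$, then there is $\varepsilon>0$ such that
\[
w(x,\tau)\ge\varepsilon(1-x)\qquad\text{for }a\le x\le1.
\]
\end{lemma}

\begin{proof}
Set
\begin{equation}\label{psi}
\psi(x,t)=e^{K(a+ct-x)},\qquad c=\frac{1-a}{\tau}.
\end{equation}
The line $\psi=1$ joins the corners $(a,0)$ and $(1,\tau)$. Fix $K\ge1$ so large that
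\[
L(\psi-1)=(AcK-K^2+BK+E)\psi-E\le\bigl(M(cK+K+1)-K^2\bigr)\psi<0 .
\]
We have $\psi-1\le0$ for $t=0$ and for $x=1$, while $\psi(a,t)-1\le Ct$. So for small $\varepsilon>0$, Lemma \ref{lem-min} applies to $w-\varepsilon(\psi-1)$. At $t=\tau$ it gives $w\ge\varepsilon(e^{K(1-x)}-1)\ge\varepsilon(1-x)$.
\end{proof}

\subsection{The density along particle paths}
For $n=3$ put $r=|y|$ and $\vu=u\,y/r$; for $n=1$ put $r=y$ and $\vu=u$. Given a classical solution, define $\eta(x,t)$ for $0\le x\le1$ by $\eta_t=u(\eta,t)$, $\eta(x,0)=x$. Since $u$ is Lipschitz in $r$ and the interface moves with the gas, these paths fill the closure of the gas region, and $\eta(1,t)$ stays on $\Gamma(t)$. By \eqref{class} and the continuity equation,
\begin{gather}
\eta_x=\exp\int_0^tu_r(\eta,t')\,dt'\sim1,\label{eta}\\
\rho(\eta,t)=\rho_0(x)\exp\Bigl(-\int_0^t\dv\vu(\eta,t')\,dt'\Bigr)\sim\rho_0(x).\label{rho}
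\end{gather}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Suppose that a solution as in the theorem exists, and let $\bar r(t)$ be the radius of $\Omega(t)$.

\subsection{Radial formulation}
In spherical symmetry the momentum equation and \eqref{entropy} are
\begin{gather}
\rho(u_t+uu_r)+p_r=\nu\Bigl(u_r+\frac{2u}r\Bigr)_r+\nu_ru_r+2\lambda_r\frac ur,\label{mom}\\
\rho\theta(s_t+us_r)=\frac43\mu\Bigl(u_r-\frac ur\Bigr)^2+\Bigl(\frac23\mu+\lambda\Bigr)\Bigl(u_r+\frac{2u}r\Bigr)^2.\label{ent}
\end{gather}
Let
\[
k=\frac{2\bar\lambda}{2\bar\mu+\bar\lambda},\qquad w=r^ku .
\]
The conditions $\bar\mu>0$ and $2\bar\mu+3\bar\lambda>0$ give $-1<k<2$. Since $2\lambda=k\nu$, the last two terms of \eqref{mom} add up to $\nu_rr^{-k}w_r$. Also
\[
r^k\Bigl(u_r+\frac{2u}r\Bigr)_r=w_{rr}+\frac{2-2k}{r}w_r-\frac{(2-k)(1+k)}{r^2}w .
\]
Multiplying \eqref{mom} by $r^k/\nu$ therefore yields
\begin{equation}\label{w}
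Lw:=Aw_t-w_{rr}-Bw_r+Ew=-\frac{r^kp_r}{\nu},
\end{equation}
where
\begin{equation}\label{ABE}
A=\frac\rho\nu,\qquad B=\alpha\frac{\theta_r}\theta+\frac{2-2k}r-Au,\qquad E=\frac{(2-k)(1+k)}{r^2}-\frac{kAu}r .
\end{equation}
As $s$ is bounded, $\theta\sim\rho^{\gamma-1}$. As $\alpha(\gamma-1)\le1$, it follows that
\begin{equation}\label{A}
A\sim\rho^{1-\alpha(\gamma-1)}\le C .
\end{equation}

\subsection{Boundary behavior of $u$, $p$ and $\theta$}

\begin{proposition}\label{prop}
\textup{(i)} $\bar r\equiv1$, $u(1,t)=0$ for all $t$, and $u_r(1,t)=0$ for almost every $t$.

\textup{(ii)} $p_r<0$ and $\theta_r<0$ for $r<1$ close to $1$, uniformly in $t\in[0,T]$.
\end{proposition}

\begin{proof}
(i) Both coefficients on the right of \eqref{ent} are positive multiples of $\nu$. Dividing by $\nu$ and using \eqref{A} and \eqref{S}, we get
\[
u_r^2+\frac{u^2}{r^2}\le C\theta\bigl(1+\|s_t(\cdot,t)\|_{L^\infty}\bigr).
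\]
For almost every $t$ the right side tends to zero as $r\to\bar r(t)$, so $u=u_r=0$ on $\Gamma(t)$. By continuity, $\bar r'(t)=u(\bar r(t),t)=0$ for all $t$.

(ii) Near $x=1$, the function $\rho_0'$ does not vanish by \eqref{H1}, and it is negative because $\rho_0>0=\rho_0(1)$. Differentiate the logarithm of \eqref{rho} in $x$. Since $\nabla\dv\vu$ is bounded,
\[
\eta_x\,\frac{\rho_r}{\rho}(\eta,t)\le\frac{\rho_0'(x)}{\rho_0(x)}+C\le-\frac1{C_1C_2(1-x)}+C .
\]
By \eqref{eta}, $\eta_x\sim1$ and $1-\eta\sim1-x$. Hence $\rho_r/\rho\to-\infty$ as $r\to1$, uniformly in $t$. The claim follows because $s_r$ is bounded and
\[
\frac{p_r}p=\gamma\frac{\rho_r}\rho+\frac{s_r}{c_v},\qquad\frac{\theta_r}\theta=(\gamma-1)\frac{\rho_r}\rho+\frac{s_r}{c_v}.\qedhere
\]
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop}(i), $|u|\le C(1-r)$. With \eqref{A}, this shows that $E\to(2-k)(1+k)>0$ as $r\to1$, uniformly in $t$. Using Proposition \ref{prop}(ii), choose $a\in(r_0,1)$ such that $E\ge0$, $p_r<0$ and $\theta_r<0$ on $[a,1)\times[0,T]$. On this set $Lw>0$ by \eqref{w}, and $A,B,E$ are bounded above by \eqref{ABE} and \eqref{A}. Moreover $w(1,t)=0$, and $w(\cdot,0)\ge0$ on $(r_0,1]$ by \eqref{H2}.

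Next, $w(a,t)\ge c_0t$ on some interval $[0,\tau_0]$, with $c_0>0$. If $w(a,0)>0$, this follows from continuity. If $w(a,0)=0$, then $a$ is an interior minimum point of $w(\cdot,0)$. At $(a,0)$ we then have $w_r=0$ and $w_{rr}\ge0$, so $Lw>0$ forces $w_t(a,0)>0$.

Pick $\tau\in(0,\tau_0]$ with $u_r(1,\tau)=0$. Then $w(r,\tau)=o(1-r)$ as $r\to1$. But Lemma \ref{lem-barrier} gives $w(r,\tau)\ge\varepsilon(1-r)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-1d}}\label{sec-1d}

Here we apply the barrier to the momentum of the outer layer of gas, so that neither the pressure nor the viscosity has to be differentiated. Integrating the one-dimensional momentum equation in space is a classical device; see \cite{KS}.

\subsection{Lagrangian formulation}
By reflection we may assume \eqref{H4}. Suppose that there is a solution with bounded entropy. On $[a,1)\times[0,T]$ put $d=1-x$ and
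\[
v=u(\eta,t),\quad S=s(\eta,t),\quad P=p(\eta,t),\quad N=\frac{\nu(\eta,t)}{\eta_x}.
\]
Since $\rho(\eta,t)\eta_x=\rho_0$, the momentum and entropy equations become
\begin{equation}\label{1d}
\rho_0v_t=(Nv_x-P)_x,\qquad P\eta_xS_t=RNv_x^2 .
\end{equation}
With $\omega=\delta\alpha(\gamma-1)\le\delta$, we have $\rho_0\sim d^\delta$, $P\sim d^{\gamma\delta}$ and $N\sim d^\omega$. Condition \eqref{H3} says that $(\gamma\delta+\omega)/2>1+\delta$.

\subsection{Boundary behavior of $v$ and $v_x$}
Integrate the second equation of \eqref{1d} in time. As $S$ is bounded,
\[
\int_0^Tv_x^2\,dt\le Cd^{\gamma\delta-\omega}.
\]
The function $v_x(\cdot,t)$ is Lipschitz, so Fatou's lemma gives $v_x(1,t)=0$ for almost every $t$. By the Cauchy--Schwarz inequality and $\gamma\delta>\omega$,
\begin{equation}\label{flux}
\int_0^T(P+N|v_x|)\,dt\le Cd^{(\gamma\delta+\omega)/2}=o(d^{1+\delta})\qquad\text{as }x\to1.
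\end{equation}
Let $m(x,t)=\int_x^1\rho_0v\,d\xi$. Integrate the first equation of \eqref{1d} over $(x,x')\times(0,t)$ and let $x'\to1$. By \eqref{flux},
\begin{equation}\label{m}
m(x,t)-m(x,0)=\int_0^t(P-Nv_x)\,dt' .
\end{equation}
Divide by $\int_x^1\rho_0\,d\xi\sim d^{1+\delta}$ and let $x\to1$. Using \eqref{flux} again, we find that $v(1,t)=u_0(1)=0$.

\subsection{The contradiction}
By \eqref{H4}, $m(a,0)>0$. Choose $\tau>0$ such that $m(a,\cdot)>0$ on $[0,\tau]$ and $v_x(1,\tau)=0$. Since $\omega\le\delta$, there is $C_0>0$ with $\sup_{[x,1]}\rho_0\le C_0N(x,t)$. Take $\psi$ from \eqref{psi} with $K=cC_0$, and set
\[
F(x,t)=\int_x^1\rho_0\bigl(v-\varepsilon(\psi-1)\bigr)\,d\xi .
\]
Then $F\ge0$ for $t=0$ and for $x=1$, and also for $x=a$ if $\varepsilon>0$ is small.

Suppose that $F$ has a negative minimum in $(a,1)\times(0,\tau]$. At that point $F_x=0$ and $F_{xx}\ge0$, which give $v_x\le-\varepsilon K\psi$. From \eqref{m} and $K\int_x^1\psi\,d\xi\le\psi(x,t)$ we obtain
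\[
0\ge F_t=P-Nv_x-\varepsilon cK\int_x^1\rho_0\psi\,d\xi\ge P+\varepsilon N\psi\,(K-cC_0)=P>0,
\]
which is impossible. Hence $F(\cdot,\tau)\ge0$. At $t=\tau$, however,
\[
v-\varepsilon(\psi-1)\le o(d)-\varepsilon Kd<0
\]
for small $d>0$, so $F(x,\tau)<0$ for $x$ near $1$. This proves Theorem \ref{thm-1d}.\qed

\section{Proof of Theorem \ref{thm-heat}}\label{sec-heat}

\subsection{Lagrangian formulation}
Away from the interface the entropy is bounded by continuity, so we work on $[\frac12,1]\times[0,T]$. Put $d=1-x$, $\Theta=\theta(\eta,t)$ and $\beta=\delta(\gamma-1)$. By \eqref{state}, \eqref{H0} and \eqref{rho},
\begin{equation}\label{sTheta}
e^{s(\eta,t)/c_v}\sim\Theta/d^\beta,\qquad\text{and in particular}\quad\theta_0\sim d^\beta .
\end{equation}
The temperature equation, multiplied by $\eta_x^2/\kappa$, reads
\[
L\Theta+(\gamma-1)A\Theta\dv\vu=G,\qquad L=A\partial_t-\partial_x^2-B\partial_x,
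\]
where
\[
A=\frac{c_v\rho\eta_x^2}{\kappa},\qquad B=\frac{2\eta_x}\eta-\frac{\eta_{xx}}{\eta_x},\qquad G=\frac{\eta_x^2\,\mathbb S:\nabla\vu}{\kappa}.
\]
By \eqref{coeff}, \eqref{class} and \eqref{eta}, we have $|B|\le C$ and $0\le G\le C$. With $\Lambda=(\gamma-1)\|\dv\vu\|_{L^\infty}$ and $\Theta^\pm=e^{\pm\Lambda t}\Theta$, it follows that
\[
L\Theta^+\ge0,\qquad L\Theta^-\le C .
\]
Finally, $A\sim d^\delta\Theta^{-\alpha}$ and $\alpha\beta\le\delta$. So $A$ is bounded whenever $\Theta\ge d^\beta/C$.

\subsection{Lower and upper bounds for the temperature}
Let $b=\max\{1,\beta\}$ and $g=e^{Kd}-1$, with $K>\sup|B|$. Then $g_{xx}+Bg_x>0$, so $L(g^b)<0$. Lemma \ref{lem-min}, applied to $\Theta^+-\varepsilon g^b$ with $\varepsilon$ small, gives
\begin{equation}\label{lower}
\Theta\ge d^{\,b}/C .
\end{equation}
If $\beta\le1$, this proves \eqref{slope}. If $\beta>1$, it shows that $A$ is bounded. Lemma \ref{lem-barrier} then gives $\Theta(x,\tau)\ge\varepsilon(\tau)\,d$ for every $\tau\in(0,T]$. This proves \eqref{slope} again and, by \eqref{sTheta}, shows that the entropy is unbounded when $\beta>1$.

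For upper bounds take $\phi=1-e^{-K(d+c(T-t))}$ with $c\in\{0,1\}$, so that
\[
L\phi=K(K+B-cA)\,e^{-K(d+c(T-t))}.
\]
If $cA$ is bounded and $K$ is large, $L\phi$ has a positive lower bound. If also $\theta_0\le C\phi(\cdot,0)$, then Lemma \ref{lem-min}, applied to $C'\phi-\Theta^-$ with $C'$ large, gives $\Theta\le C\phi$.

When $\beta=1$, take $c=0$. Together with \eqref{lower} we get $\Theta\sim d$, so the entropy is bounded. When $\beta<1$, suppose that the entropy is bounded. Then $\Theta\sim d^\beta$ and $A$ is bounded, so we may take $c=1$. This gives $\Theta(x,T)\le Cd$, which contradicts $\Theta\sim d^\beta$. Theorem \ref{thm-heat} is proved.\qed

\end{document}
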